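\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jet}{\mathrm{j}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Pexp}{\mathcal{P}\!\exp}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fl}{\mathfrak{l}}

\title{Smooth Functors without Thin Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
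\maketitle

\begin{abstract}
Schreiber and Waldorf identified the smooth 2-functors on thin homotopy classes of bigons with fake-flat pairs of differential forms. We remove thin homotopy from the hypotheses of this theorem, in every dimension. Smooth functors on parametrized globes that are invariant under reparametrizing each coordinate separately correspond to connections made of sector forms; in dimension two the only new datum is a symmetric tensor. Invariance under one fixed, suitable reparametrization of the cube implies invariance under all thin homotopies, and this last hypothesis cannot be dropped. In dimension two we also determine the morphisms and extend the classification to weak 2-functors.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a smooth manifold, and let $\fG$ be the Lie 2-group of a crossed module $\delta:H\to G$. Schreiber and Waldorf \cite[Theorem 2.21]{SW} proved an isomorphism of 2-categories which on objects reads
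\[
\left\{\begin{array}{c}\text{smooth 2-functors}\\ \mathcal{P}_2(X)\to\mathcal{B}\fG\end{array}\right\}
\;\cong\;
\left\{\begin{array}{c}(A,B)\in\Omega^1(X,\fg)\times\Omega^2(X,\fh)\\ \text{with } \dd A+[A\wedge A]=\delta_*B\end{array}\right\}.
\]
The left hand side contains two assumptions besides smoothness and compatibility with composition. The functors are strict, and they take equal values on \emph{thin homotopic} bigons, that is, on bigons joined by a homotopy which sweeps out no volume. The second assumption is strong, since it prescribes the behaviour under all reparametrizations, foldings and cancellations. The purpose of this article is to determine what happens without these assumptions.

We consider smooth assignments on honest paths, bigons and higher globes, up to any dimension $n$, which respect sources, targets and concatenations. They take values in a strict Lie $n$-group, and we call them \emph{parametrized $n$-functors}. Suppose first that such a functor is \emph{product invariant}: it does not change when the coordinates are reparametrized separately. The first half of our main result (Theorem \ref{main}) classifies these functors. For $n=2$ it is a bijection
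\[
\left\{\begin{array}{c}\text{product invariant}\\ \text{parametrized 2-functors}\end{array}\right\}
\;\cong\;
\left\{\begin{array}{c}(A,B,S)\text{ with $(A,B)$ as above}\\ \text{and }S\in\Gamma(\mathrm{Sym}^2T^*X\otimes\ker\delta_*)\end{array}\right\},
\]
in which the functors of \cite{SW} are those with $S=0$. For $n\geq 3$ higher derivatives of the globes enter. Differential forms are then replaced by certain functions on iterated tangent bundles, and the exterior derivative by an Euler--Lagrange operator.

The second half of Theorem \ref{main} says that the whole thin homotopy relation can be replaced by one reparametrization. For example, choose any non-zero $f\in C_c^\infty((0,1))$ with $|f'|<1$, and put
\[
\phi(t_1,t_2):=\bigl(t_1+f(t_1),\;t_2+f(t_1)f(t_2)\bigr).
\]
If a parametrized 2-functor assigns the same 2-morphism to $\Sigma\circ\phi$ and to $\Sigma$, for all bigons $\Sigma$, then it is invariant under all thin homotopies and comes from a unique pair $(A,B)$. Product invariance is not assumed here. The corresponding statement holds for every $n$.

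Let us compare this with earlier work. In dimension one, connections have been recovered from their parallel transport by Freed \cite{Freed}, by Schreiber and Waldorf \cite{SW1}, and by Berwick-Evans and Pavlov \cite{BEP}, who use cutting laws in place of thin homotopy. Our Lemma \ref{oned} is a version of their differentiation argument. The non-abelian theories of Baez and Schreiber \cite{BS}, Faria Martins and Picken \cite{MP2,MP3} and Waldorf \cite{W} in dimensions two and three are formulated on thin homotopy classes. Kapranov \cite{Kap} constructed thin homotopy invariant functors from differential forms in all dimensions. Our integral formulas extend those of \cite{BS,SW,Kap}. For abelian coefficients, it is known in synthetic differential geometry that forms are the functionals on singular cubes which are alternating and additive under all subdivisions \cite{FL}; see also \cite{Kock}.

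Neither of these last two properties is available to us. In particular, a bigon can be cut horizontally only where it is pinched to a point, and without thin homotopies there is no evident way to create such a pinch. We get around this in Lemma \ref{extension}, by pinching \emph{variations} of globes and using linearity. The passage from one reparametrization to all of them is a rescaling argument (Proposition \ref{single}).

Section \ref{secex} contains examples which show that the remaining hypotheses are needed. One might hope that every parametrized functor comes from infinitesimal data. This is false in every dimension (Proposition \ref{wild}), so the number of reparametrizations cannot be lowered from one to zero. Neither can smoothness be replaced by continuity.

Section \ref{secweak} is restricted to $n=2$. We upgrade our bijection to an isomorphism of 2-categories, and we remove the assumption of strictness (Theorem \ref{weak}). In particular, the theorem of Schreiber and Waldorf holds for weak 2-functors, as a biequivalence. One technical proof is deferred to the Appendix.

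\section{Review: Globes and Parallel Transport}

Throughout, $I=[0,1]$ and $n\geq2$. Manifolds, Lie groups and modules are finite-dimensional. We use matrix notation for translations in Lie groups, and we write $\partial_i$ for $\partial/\partial t_i$.

\subsection{Parametrized Globes}

\begin{definition}
A \emph{$k$-globe} in $X$ is a smooth map $\Sigma:I^k\to X$ which has a \emph{sitting instant}: a number $\epsilon>0$ such that, for every $i$, the map $\Sigma$ is independent of $t_i,\dots,t_k$ on each of the regions $\{t_i<\epsilon\}$ and $\{t_i>1-\epsilon\}$.
\end{definition}

The set of $k$-globes is denoted by $P_kX$. For $k=0,1,2$ it consists of points, paths and bigons. We extend globes smoothly to $\R^k$ by composing with the nearest point retraction onto $I^k$. The \emph{slices} $\Sigma_s:=\Sigma(\cdot,s)$ are $(k-1)$-globes with a common boundary, and $\gamma_\Sigma:=\Sigma(\cdot,0,\dots,0)$ is a path. If $\Sigma|_{t_i=1}=\Sigma'|_{t_i=0}$, the concatenation $\Sigma'*_i\Sigma$ is the globe given by $\Sigma(\dots,2t_i,\dots)$ for $t_i\leq\frac12$ and by $\Sigma'(\dots,2t_i-1,\dots)$ for $t_i\geq\frac12$. By a cutoff in a chart, every germ of a smooth map at an interior point of $I^k$ is the germ of a globe.

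A \emph{smooth family} of globes is a smooth map $U\times I^k\to X$, with $U$ open in a Euclidean space, whose members are globes having locally in $U$ a common sitting instant. A map from a set of globes to a manifold is \emph{smooth} if it is smooth along all smooth families in that set.

\begin{lemma}\label{calc}
\begin{enumerate}
\item[(a)] Let $f$ be a smooth map on the set of all $k$-globes with prescribed values on some, possibly empty, subset of $I^k$. For a smooth family $\Sigma^u$ in this set, $\partial_u|_0f(\Sigma^u)$ depends only on $\Sigma^0$ and $\partial_u|_0\Sigma^u$.
\item[(b)] Let $\Phi$ be a map from an open subset of a closed affine subspace of $C^\infty(I^k,\R^l)$ to a manifold, which is smooth along finite-dimensional smooth families. Then $\Phi$ is continuous, and its directional derivative at any point is a continuous linear map.
\end{enumerate}
\end{lemma}

\begin{proof}
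(a) Choose a complete Riemannian metric. For small $u$ we have $\Sigma^u=\exp(uW^u)$, with vector fields $W^u$ along $\Sigma^0$ that depend smoothly on $u$. This construction is pointwise, so $\exp(uW^v)$ is a smooth family in the given set. The function $f(\exp(uW^v))$ is independent of $v$ when $u=0$. Its derivative at the origin along the diagonal is therefore $\partial_u|_0f(\exp(uW^0))$.

(b) The topology of a Fr\'echet space is the final topology of its smooth curves \cite[Theorem 4.11]{KM}, and smooth curves in $C^\infty(I^k,\R^l)$ are smooth families. Hence $\Phi$ is continuous. The directional derivative is linear, by restriction to finite-dimensional subspaces. It is again smooth along families, and so it is continuous.
\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{mono}
Let $\Phi$ be a smooth map on the set of paths in $\R$ from $a$ to $b$, invariant under orientation-preserving diffeomorphisms of $I$. Then $\Phi$ has the same value on all non-decreasing paths.
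\end{lemma}

A \emph{curve} of $m$-globes is a smooth family $c(s)$, $s\in\R$, whose boundary values do not depend on $s$; for $m=0$ this is no condition. Its velocity $\dot c(s)$ is a \emph{variation} of $c(s)$, by which we mean a vector field along $c(s)$ vanishing near $\partial I^m$. We fix a non-decreasing path $\beta$ in $\R$ from $0$ to $1$, and denote by $c_{a,b}$ the $(m+1)$-globe with slices $c(a+(b-a)\beta(s))$.

Let $f$ be a smooth map on $(m+1)$-globes that is invariant under reparametrization of the last variable, and write $*$ for $*_{m+1}$. Lemma \ref{mono}, applied to $\mu\mapsto f(c\circ\mu)$, shows that
\begin{equation}\label{cut}
f(c_{b,b'}*c_{a,b})=f(c_{a,b'})\quad\text{for }a\leq b\leq b'.
\end{equation}
It also shows that $f(\Sigma)=f(c_{0,1})$ for $c(s)=\Sigma_s$, and that $f$ is unaffected by the bracketing of iterated $*$-products and by the insertion of constant pieces.

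\subsection{Crossed Complexes and Parametrized Functors}

We describe strict Lie $n$-groups by crossed complexes \cite{BHS,Kap}. A \emph{Lie crossed complex} $\fG$ is a sequence of homomorphisms of Lie groups
\[
H_n\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }H_2\xrightarrow{\ \delta\ }H_1=G
\]
with $\delta\circ\delta=1$, together with smooth actions $g\cdot h$ of $G$ on the $H_k$ by automorphisms. The action on $G$ is conjugation, the maps $\delta$ are equivariant, and $\delta(h)\cdot h'=hh'h^{-1}$ for $h,h'\in H_2$ (the Peiffer identity). For $k\geq3$ the group $H_k$ is abelian and $\delta(H_2)$ acts trivially on it. For $n=2$ this is a smooth crossed module.

The Lie algebras are denoted by $\fg$ and $\fh_k$, and we put $\fz:=\ker(\delta_*:\fh_2\to\fg)$. The kernel of $H_2\to G$ is central, so $\delta(H_2)$ acts trivially on $\fz$ too.

\begin{definition}\label{functor}
A \emph{parametrized $n$-functor} $F$ on $X$ with values in $\fG$ consists of smooth maps $F_k:P_kX\to H_k$, for $1\leq k\leq n$, such that
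\begin{enumerate}
\item[(F1)] $F_{k-1}(\Sigma_1)=\delta(F_k(\Sigma))\,F_{k-1}(\Sigma_0)$ for $k\geq2$;
\item[(F2)] $F_k(\Sigma'*_i\Sigma)=F_k(\Sigma')F_k(\Sigma)$ if $i\geq2$ or $k=1$;
\item[(F3)] $F_k(\Sigma'*_1\Sigma)=F_k(\Sigma')\,\bigl(F_1(\gamma_{\Sigma'})\cdot F_k(\Sigma)\bigr)$ for $k\geq2$.
\end{enumerate}
\end{definition}

A globe that is independent of $t_k$ satisfies $\Sigma*_k\Sigma=\Sigma$, and hence $F_k(\Sigma)=1$.

No invariance is contained in Definition \ref{functor}. We shall compare three kinds. A map $\psi$ with values in $\R^k$ is \emph{triangular} if $\psi_i$ depends only on $t_1,\dots,t_i$, and it is a \emph{product} if $\psi_i$ depends only on $t_i$. A triangular or product \emph{reparametrization} is a diffeomorphism of $I^k$ of that type with all $\partial_i\psi_i>0$. It preserves each face and takes globes to globes. We call $F$ \emph{product invariant}, respectively \emph{triangular invariant}, if $F_k(\Sigma\circ\psi)=F_k(\Sigma)$ for all $k$, all $\Sigma$ and all such $\psi$.

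A \emph{thin homotopy} is a smooth one-parameter family of $k$-globes $\Sigma^u$ whose values at $t_1=0,1$ are fixed, such that $(t,u)\mapsto\Sigma^u(t)$ has rank at most $k$, and its restrictions to $t_k=0,1$ have rank at most $k-1$. We call $F$ \emph{thin invariant} if each $F_k$ is constant along thin homotopies. The family $\Sigma\circ((1-u)\id+u\psi)$ shows that
\[
\text{thin invariant}\ \Longrightarrow\ \text{triangular invariant}\ \Longrightarrow\ \text{product invariant}.
\]
For $n=2$ the thin invariant functors are the smooth 2-functors $\mathcal{P}_2(X)\to\mathcal{B}\fG$ of \cite{SW}. The families used there need not have a common sitting instant. This makes no difference, because $\Sigma$ is thin homotopic to $\Sigma\circ(\beta\times\beta)$.

\subsection{Parallel Transport along Paths}

For a curve $\xi$ in the Lie algebra of a Lie group, $\Pexp\int_0^s\xi$ denotes the value at $s$ of the solution of $\dot h=\xi h$, $h(0)=1$. Let $a_t\dd t+a_u\dd u$ be a Lie algebra valued 1-form on $I\times\R$ with $a_u=0$ at $t=1$. Let $\tau$ solve $\partial_t\tau=\tau a_t$ with $\tau=1$ at $t=1$, so that $\tau|_{t=0}=\Pexp\int_0^1(-a_t)$. Then
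\begin{equation}\label{basic}
\partial_u\tau\,\tau^{-1}=\Ad_\tau a_u+\int_t^1\Ad_\tau\bigl(\partial_ta_u-\partial_ua_t+[a_t,a_u]\bigr)\dd t',
\end{equation}
since both sides vanish at $t=1$ and have the $t$-derivative $\Ad_\tau\partial_ua_t$.

Now let $A\in\Omega^1(X,\fg)$, with curvature $R(v,w)=\dd A(v,w)+[A(v),A(w)]$. For a globe $\Sigma$ we define $\tau=\tau_\Sigma:I^k\to G$ by $\partial_1\tau=\tau A(\partial_1\Sigma)$ and $\tau|_{t_1=1}=1$. The parallel transport along a path is $F_A(\gamma):=\tau_\gamma(0)$. For functions $w$ with values in a $G$-module we write $\nabla_iw:=\partial_iw+A(\partial_i\Sigma)\cdot w$, and likewise for parameters. If a path $\gamma$ depends on a parameter $u$ and has fixed end points, \eqref{basic} gives
\begin{align}
\partial_uF_A(\gamma)\,F_A(\gamma)^{-1}&=\int_0^1\Ad_\tau R(\partial_t\gamma,\partial_u\gamma)\,\dd t,\label{var1}\\
\partial_u(\tau\cdot w)&=\tau\cdot\nabla_uw+\Bigl(\int_t^1\Ad_\tau R(\partial_t\gamma,\partial_u\gamma)\,\dd t'\Bigr)\cdot(\tau\cdot w).\label{var2}
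\end{align}
We call a $G$-module \emph{flat} if $R$ acts trivially on it. Thus the rule
\begin{equation}\label{leibniz}
\partial_i(\tau\cdot w)=\tau\cdot\nabla_iw
\end{equation}
holds for $i=1$ in every module. In a flat module it holds for all variables, and for all parameters that keep the end points fixed.

\section{Parametrized Functors and Sector Forms}

In Section \ref{secsector} we introduce the infinitesimal data. We extract them from product invariant functors in Section \ref{secextract} and integrate them in Section \ref{secint}. Section \ref{secrep} treats reparametrizations, and Section \ref{secmain} collects the results.

\subsection{Sector Forms}\label{secsector}

A chart of $X$ induces coordinates $x_J$, for $J\subset\{1,\dots,k\}$, on the iterated tangent bundle $T^kX$. A map $\Sigma:I^k\to X$ lifts to $\jet\Sigma:=\partial_1\cdots\partial_k\Sigma:I^k\to T^kX$, whose coordinates are the mixed derivatives $x_J=\partial_J\Sigma$. Similarly, a variation $V$ of a $(k-1)$-globe $\sigma$ lifts to $\jet V:=\partial_1\cdots\partial_{k-1}V$, with $x_J=\partial_J\sigma$ and $x_{J\cup\{k\}}=\partial_JV$ for $k\notin J$.

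The manifold $T^kX$ has $k$ vector bundle structures. Their scalar multiplications $M_i^\lambda$ commute: $M_i^\lambda$ multiplies $x_J$ by $\lambda$ if $i\in J$, and fixes it otherwise. The map $p:=M_1^0\cdots M_k^0$ is the projection onto the zero section $X\subset T^kX$.

\begin{definition}\label{sector}
A \emph{sector $k$-form} with values in a vector space $\fv$ is a smooth map $L:T^kX\to\fv$ with $L\circ M_i^\lambda=\lambda L$ for all $i$ and $\lambda$. It is \emph{reduced} if it factors through the projection $T^kX\to T^{k-1}X\times_XTX$, $\jet V\mapsto(\jet\sigma,V)$.
\end{definition}

Sector forms are due to White \cite{White}; see also \cite{CL}. Differentiating $L\circ M_1^{\lambda_1}\cdots M_k^{\lambda_k}$ once in each $\lambda_i$ at zero, we find that in a chart
\begin{equation}\label{partition}
L=\sum_\pi L_\pi(x_\emptyset)\bigl((x_J)_{J\in\pi}\bigr),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$ and $L_\pi(x_\emptyset)$ is multilinear. The form is reduced if only partitions with the block $\{k\}$ occur. Differential forms are reduced sector forms. A reduced sector 2-form is an arbitrary bilinear form on $TX$.

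\begin{lemma}\label{parts}
Let $A\in\Omega^1(X,\fg)$, let $\fv$ be a $G$-module, and let $k\geq2$.
\begin{enumerate}
\item[(a)] A reduced sector $k$-form $B$ is determined by the integrals $\int_{I^{k-1}}\tau_\sigma\cdot B(\jet\sigma,V)$, for all $\sigma\in P_{k-1}X$ and all variations $V$ of $\sigma$.
\item[(b)] Suppose that $k=2$ or that $\fv$ is flat. For every sector $k$-form $L$ there is a unique reduced one, $L^\flat$, with $\int\tau_\sigma\cdot L(\jet V)=\int\tau_\sigma\cdot L^\flat(\jet\sigma,V)$ for all $\sigma$ and $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), multiply $V$ by bump functions, and note that every point of $T^{k-1}X\times_XTX$ is a value of some $(\jet\sigma,V)$ at an interior point. For (b), let $\sigma$ map the support of $V$ into a chart. Each term of \eqref{partition} is linear in one derivative $\partial_JV$. Using \eqref{leibniz}, we move these derivatives off $V$ by integration by parts. Every index still occurs exactly once in each resulting term, so we obtain a reduced sector form on the chart. These local forms agree on overlaps by (a). A partition of unity gives the identity for all $V$.
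\end{proof}

Let $L$ be a sector $k$-form with values in a flat module. Applying $\nabla_{k+1}$ to $L(\jet\Sigma)$, where $\Sigma$ depends on one more variable, defines a sector $(k+1)$-form $\nabla_{k+1}L$. The \emph{Euler--Lagrange form} $E_AL:=(\nabla_{k+1}L)^\flat$ satisfies
\begin{equation}\label{EL}
\partial_u\int_{I^k}\tau\cdot L(\jet\Sigma)=\int_{I^k}\tau\cdot\nabla_uL(\jet\Sigma)=\int_{I^k}\tau\cdot E_AL(\jet\Sigma,\partial_u\Sigma)
\end{equation}
along curves of $k$-globes. For a differential $k$-form $B$, pulled back along a family $\Sigma^u$, the exterior covariant derivative is
\begin{equation}\label{cartan}
\dd_AB(\partial_1,\dots,\partial_k,\partial_u)=(-1)^k\nabla_uB(\partial_1,\dots,\partial_k)+\sum_i(-1)^{i-1}\nabla_iB(\partial_1,\dots,\widehat{\partial_i},\dots,\partial_k,\partial_u).
\end{equation}
Hence $E_AB=(-1)^k\dd_AB$.

Suppose that $B_2$ is an $\fh_2$-valued bilinear form with $\delta_*B_2=R$. Write $B_2=B+S$, with $B$ antisymmetric and $S$ symmetric. Then $\delta_*B=R$, the form $S$ takes values in $\fz$, and the modules $\fz,\fh_3,\dots,\fh_n$ are flat. Although $\fh_2$ need not be flat, we can therefore define $E_AB_2:=\dd_AB+E_AS$.

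\begin{definition}\label{connection}
A \emph{sector connection} consists of a 1-form $A\in\Omega^1(X,\fg)$ and reduced sector $k$-forms $B_k$ with values in $\fh_k$, for $2\leq k\leq n$, such that
\begin{equation}\label{fake}
\delta_*B_2=R\qquad\text{and}\qquad\delta_*B_{k+1}=E_AB_k\quad\text{for }2\leq k<n.
\end{equation}
It is a \emph{fake-flat connection} if all $B_k$ are differential forms.
\end{definition}

The \emph{transport} of a tuple $(A,B_2,\dots,B_n)$, whether or not it satisfies \eqref{fake}, is given by $F_1:=F_A$ and
\begin{equation}\label{transport}
F_k(\Sigma):=\Pexp\int_0^1\theta_k(\partial_s\Sigma_s)\,\dd s,\qquad\theta_k(V):=\int_{I^{k-1}}\tau_\sigma\cdot B_k(\jet\sigma,V).
\end{equation}

\subsection{From Functors to Sector Forms}\label{secextract}

We differentiate a functor in one direction after the other. Let $Q^r_m$ be the set of $m$-globes in $T^rX$ that map $\partial I^m$ into the zero section $X$. Thus $Q^0_m=P_mX$ and $Q^r_0=T^rX$, and $Q^{r+1}_m$ is the set of variations of elements of $Q^r_m$. Let $\hat Q^r_{m+1}\supset Q^r_{m+1}$ be the set of $(m+1)$-globes in $T^rX$ whose slices lie in $Q^r_m$. The two sets agree for $r=0$.

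\begin{lemma}\label{oned}
Let $f$ be a smooth map from $\hat Q^r_{m+1}$ to a Lie group. Suppose that $f$ is invariant under reparametrization of the last variable, and that $f(\zeta'*_{m+1}\zeta)=f(\zeta')f(\zeta)$. Then
\begin{equation}\label{omega}
\omega(\dot c(0)):=\partial_u|_0\,f(c_{0,u}),\qquad c\text{ a curve in }Q^r_m,
\end{equation}
defines a smooth map $\omega$ on $Q^{r+1}_m$ with $\omega(\lambda V)=\lambda\omega(V)$, and $f(\zeta)=\Pexp\int_0^1\omega(\partial_s\zeta_s)\dd s$.
\end{lemma}

\begin{proof}
We have $f(c_{0,0})=1$, since this element is idempotent. The family $c_{0,u}$ has the velocity $\beta(s)\dot c(0)$ at $u=0$. So $\omega$ is well-defined by Lemma \ref{calc}(a). Smoothness and homogeneity follow by taking $c(u)=\exp(uV)$, for a complete metric on $T^rX$. Given $\zeta$, put $c(s):=\zeta_s$ and $h(s):=f(c_{0,s})$. By \eqref{cut} we have $h(s+u)=f(c_{s,s+u})h(s)$ for $s,u\geq0$. Hence $\dot h=\omega(\dot c)h$, and $h(1)=f(\zeta)$.
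\end{proof}

Fix a 1-form $A$ and a $G$-module $\fv$. We call a $\fv$-valued map $\theta$ on $Q^r_m$, on $\hat Q^r_m$, or on one of the intermediate sets used below \emph{admissible} if it is smooth, is invariant under product reparametrizations, satisfies $\theta(M_i^\lambda\zeta)=\lambda\theta(\zeta)$ for all $i\leq r$ and $\lambda\in\R$, and is additive in the following sense:
\begin{equation}\label{additive}
\theta(\zeta'*_l\zeta)=\theta(\zeta')+g_l(\zeta')\cdot\theta(\zeta),\qquad g_1(\zeta'):=F_A(\gamma_{p\zeta'}),\quad g_l:=1\text{ for }l\geq2.
\end{equation}
An admissible map on $Q^r_0$ is just a sector $r$-form. For $r\geq1$, an element of $Q^r_m$ cannot in general be cut into elements of $Q^r_m$, so Lemma \ref{oned} does not apply directly. The next lemma resolves this.

\begin{lemma}\label{extension}
For $m\geq1$, every admissible map on $Q^r_m$ extends to an admissible map on $\hat Q^r_m$.
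\end{lemma}

\begin{proof}
Let $Z_i\subset T^rX$ be the image of $M_1^0\cdots M_i^0$, and let $D_i$ be the set of $\zeta\in\hat Q^r_m$ whose slices $\zeta_0$ and $\zeta_1$ take values in $Z_i$. Then $D_r=Q^r_m$ and $D_0=\hat Q^r_m$. It suffices to extend an admissible map $\theta$ from $D_i$ to $D_{i-1}$.

The elements $\zeta\in D_i$ with a given $M_i^0\zeta$ form a vector space, under the pointwise operations of the $i$-th vector bundle structure. On this space $\theta$ is smooth and homogeneous of degree one, and therefore linear. In particular $\theta\circ M_i^0=0$.

For $y\in Q^r_{m-1}$ with values in $Z_{i-1}$, let $e^+(y)$ and $e^-(y)$ be the $m$-globes with slices $M_i^{\beta(s)}y$ and $M_i^{1-\beta(s)}y$. They connect $y$ with $M_i^0y$, which takes values in $Z_i$. Writing $*$ for $*_m$, we define for $\zeta\in D_{i-1}$
\[
\tilde\theta(\zeta):=\theta\bigl(e^-(\zeta_1)*\zeta*e^+(\zeta_0)\bigr).
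\]
By Lemma \ref{mono} the bracketing is irrelevant. For $\zeta\in D_i$ the added pieces are constant in $s$, so $\tilde\theta$ extends $\theta$. The operations $e^\pm$ act pointwise, commute with all scalar multiplications, and do not move the projection to $X$. Hence $\tilde\theta$ is smooth, product invariant and homogeneous, and it satisfies \eqref{additive} for $l<m$.

It remains to treat $l=m$. Let $y=\zeta_1=\zeta'_0$, and abbreviate $\alpha:=\zeta*e^+(\zeta_0)$ and $\alpha':=e^-(\zeta'_1)*\zeta'$. With $y$ also denoting a constant piece, the identity $(1-\beta)+\beta=1$ gives
\[
\alpha'*y*\alpha=\bigl(M_i^0\alpha'*e^-(y)*\alpha\bigr)+\bigl(\alpha'*e^+(y)*M_i^0\alpha\bigr)
\]
in the $i$-th vector bundle structure. Each summand passes through $M_i^0y$, and can be cut there into two elements of $D_i$. By additivity and $\theta\circ M_i^0=0$, the value of $\theta$ on the first summand is $g_m(\zeta')\cdot\tilde\theta(\zeta)$, and on the second it is $\tilde\theta(\zeta')$. Its value on the left hand side is $\tilde\theta(\zeta'*\zeta)$. Linearity gives \eqref{additive}.
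\end{proof}

\begin{lemma}\label{local}
For every admissible map $\theta$ on $Q^r_m$, with $m\geq1$, there is a sector $(r+m)$-form $L$ such that $\theta(\zeta)=\int_{I^m}\tau_{p\zeta}\cdot L(\partial_1\cdots\partial_m\zeta)$.
\end{lemma}

\begin{proof}
Extend $\theta$ by Lemma \ref{extension}. Suppose first that $m\geq2$. Lemma \ref{oned}, for the group $\fv$, gives a map $\omega$ on $Q^{r+1}_{m-1}$ with $\theta(\zeta)=\int_0^1\omega(\partial_s\zeta_s)\dd s$. We check with \eqref{omega} that $\omega$ is admissible. The operation $c\mapsto c_{0,u}$ commutes with product reparametrizations of $I^{m-1}$, with the maps $M_i^\lambda$, and with $*_l$ for $l<m$. Moreover $g_l(c_{0,u})=g_l(c(0))$. Finally, the scalar multiplications of $T(T^rX)$ are the tangent maps of those of $T^rX$, together with $V\mapsto\lambda V$. So $\omega$ is admissible, and the claim reduces by induction to $m=1$.

For $m=1$, equation \eqref{additive} says that $\zeta\mapsto(\theta(\zeta),F_A(p\zeta))$ is multiplicative with values in $\fv\rtimes G$. Lemma \ref{oned} gives a map $(L,-p^*A)$ on $T^{r+1}X$, and $L$ is a sector form by the homogeneity argument above. Thus $\theta(\zeta)=w(1)$, where $\nabla_1w=L(\dot\zeta)$ and $w(0)=0$. By \eqref{leibniz}, $w(1)=\int_0^1\tau\cdot L(\dot\zeta)$.
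\end{proof}

\begin{proposition}\label{extract}
Every product invariant parametrized $n$-functor is the transport of a unique tuple $(A,B_2,\dots,B_n)$ of a 1-form and reduced sector forms. This tuple satisfies $\delta_*B_2=R$.
\end{proposition}

\begin{proof}
Lemma \ref{oned}, applied to $F_1$, gives a smooth homogeneous function on $TX$. It is a 1-form, which we call $-A$, and $F_1=F_A$. Applied to $F_k$, the lemma gives a map $\theta_k:Q^1_{k-1}\to\fh_k$ satisfying the first equation in \eqref{transport}. As in the previous proof, $\theta_k$ is admissible: to obtain \eqref{additive}, apply (F2) or (F3) to $c'_{0,u}*_lc_{0,u}$ and differentiate at $u=0$. By Lemma \ref{local} there is a sector $k$-form $L_k$ with $\theta_k(V)=\int\tau\cdot L_k(\jet V)$.

Put $B_2:=L_2^\flat$. Differentiating (F1) along the bigons $c_{0,u}$, and comparing with \eqref{var1}, we get $\delta_*B_2=R$ from Lemma \ref{parts}(a). Hence $\fh_k$ is flat for $k\geq3$, and we may put $B_k:=L_k^\flat$.

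For uniqueness, the transport of any tuple satisfies $\partial_u|_0F_1(c_{0,u})=-A(\dot c(0))$ and $\partial_u|_0F_k(c_{0,u})=\theta_k(\dot c(0))$. By Lemma \ref{parts}(a), $\theta_k$ determines $B_k$.
\end{proof}

\subsection{From Sector Forms to Functors}\label{secint}

In this section $(A,B_2,\dots,B_n)$ is a tuple with $\delta_*B_2=R$, and $F$ is its transport. For differential forms, the case $k=2$ of the next lemma is the computation of the path space curvature from \cite{BS}.

\begin{lemma}\label{variation}
Let $\Sigma=\Sigma^u$ be a smooth family of $k$-globes, $k\geq2$. Suppose that (i) its boundary is fixed, or that (ii) it is a thin homotopy and $B_k$ is a differential form. Then
\[
\partial_uF_k(\Sigma)\,F_k(\Sigma)^{-1}=\int_{I^k}\tau\cdot E_AB_k(\jet\Sigma,\partial_u\Sigma).
\]
\end{lemma}

\begin{proof}
For $k\geq3$ we have $F_k(\Sigma)=\exp\int_{I^k}\tau\cdot B_k(\jet\Sigma)$, and case (i) is \eqref{EL}. In case (ii) we integrate \eqref{cartan} against $\tau$. The boundary terms vanish for $i<k$ because $\partial_k\Sigma=0$ on those faces, and for $i=k$ by the rank condition.

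Let $k=2$, and write $(t,s)=(t_1,t_2)$. For $a\in\{s,u\}$ put
\[
b_a:=B_2(\partial_t\Sigma,\partial_a\Sigma),\qquad\hat b_a:=\tau\cdot b_a,\qquad\vartheta_a:=\int_0^1\hat b_a\,\dd t.
\]
In both cases $\vartheta_u=0$ at $s=0,1$. We apply \eqref{basic} to the 1-form $-\vartheta_s\dd s-\vartheta_u\dd u$. It shows that $\partial_uF_2\,F_2^{-1}$ is the integral over $s$ of an $H_2$-conjugate of
\[
K:=\partial_u\vartheta_s-\partial_s\vartheta_u+[\vartheta_s,\vartheta_u].
\]
By \eqref{var1} we have $\delta_*\vartheta_a=\partial_ag\,g^{-1}$ for $g=F_A(\Sigma^u_s)$. Hence $\delta_*K=0$, and the conjugation can be omitted.

By \eqref{var2}, $R=\delta_*B_2$ and the Peiffer identity,
\[
\partial_u\vartheta_s=\int_0^1\tau\cdot\nabla_ub_s\,\dd t+\iint_{t<t'}[\hat b_u(t'),\hat b_s(t)]\,\dd t\,\dd t'.
\]
The same holds with $s$ and $u$ exchanged. The difference of the two double integrals is $[\vartheta_u,\vartheta_s]$, so that $K=\int_0^1\tau\cdot(\nabla_ub_s-\nabla_sb_u)\,\dd t$.

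Now insert $B_2=B+S$. The contribution of $B$ to $\nabla_ub_s-\nabla_sb_u$ is $\dd_AB(\partial_t,\partial_s,\partial_u)-\nabla_tB(\partial_s,\partial_u)$, and the second term integrates to zero by \eqref{leibniz}. The form $S$ occurs only in case (i), and has values in the flat module $\fz$. So its $\nabla_s$-term integrates to zero, and its $\nabla_u$-term gives $E_AS$ by \eqref{EL}.
\end{proof}

\begin{proposition}\label{integrate}
The transport $F$ is a parametrized $n$-functor if and only if \eqref{fake} holds, and then it is product invariant. The transport of a fake-flat connection is thin invariant.
\end{proposition}

\begin{proof}
Smoothness follows from the smooth dependence of solutions of differential equations on parameters. A product reparametrization $\psi$ changes $\jet\Sigma$ into $M_1^{\psi_1'}\cdots M_k^{\psi_k'}(\jet\Sigma\circ\psi)$, and $\tau$ into $\tau\circ\psi$. So product invariance follows by substitution. In the same way we see that (F2) holds for $i=k$, that $\theta_k$ satisfies \eqref{additive} for $l\geq2$, and that $\theta_2$ satisfies it for $l=1$.

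For $k\geq3$, the action of $F_A(\Sigma'(\cdot,t_2,\dots,t_k))$ on $\fh_k$ is independent of $t_2,\dots,t_k$, by \eqref{var1} and flatness. Splitting the integral in $F_k=\exp\int\tau\cdot B_k$ therefore gives (F2) and (F3).

For (F3) with $k=2$, let $h(s)$ and $h'(s)$ be the solutions that define $F_2(\Sigma)$ and $F_2(\Sigma')$, and let $g_s:=F_A(\Sigma'_s)$. By \eqref{var1}, $g_s=\delta(h'(s))g_0$. In particular (F1) holds for $k=2$. The curve $h'(s)(g_0\cdot h(s))$ has the right logarithmic derivative
\[
\theta_2(\partial_s\Sigma'_s)+g_s\cdot\theta_2(\partial_s\Sigma_s)=\theta_2\bigl(\partial_s(\Sigma'*_1\Sigma)_s\bigr),
\]
which proves (F3).

Next let $\Sigma$ be a $(k+1)$-globe, $k\geq2$. If $\delta_*B_{k+1}=E_AB_k$, then by Lemma \ref{variation}(i) the curves $F_k(\Sigma_s)F_k(\Sigma_0)^{-1}$ and $\delta(\Pexp\int_0^s\theta_{k+1})$ solve the same initial value problem. This is (F1). Conversely, differentiating (F1) along the globes $c_{0,u}$ gives $\delta_*B_{k+1}=E_AB_k$, by Lemma \ref{parts}(a).

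Finally, for a fake-flat connection the forms $R$ and $E_AB_k=\pm\dd_AB_k$ have degrees $2$ and $k+1$. They vanish on thin homotopies of paths and of $k$-globes, respectively. Thin invariance follows from \eqref{var1} and Lemma \ref{variation}(ii).
\end{proof}

\subsection{Reparametrizations}\label{secrep}

We first show that triangular invariance singles out the differential forms.

\begin{proposition}\label{forms}
If the transport of a sector connection is triangular invariant, then all $B_k$ are differential forms.
\end{proposition}

\begin{proof}
Let $k\geq3$, and let $\psi$ be a triangular reparametrization of $I^{k-1}$. Invariance under $\psi\times\id$ gives $\theta_k(V\circ\psi)=\theta_k(V)$. By \eqref{leibniz}, the maps $\tau_{\sigma\circ\psi}$ and $\tau_\sigma\circ\psi$ act in the same way on the flat module $\fh_k$. Since $V$ is arbitrary,
\[
B_k(\jet(\sigma\circ\psi),V\circ\psi)=\det(\dd\psi)\;B_k(\jet\sigma,V)\circ\psi.
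\]
For $i<l<k$ and small $\lambda\neq0$, we can choose $\psi$ so that near the centre of the cube it is the shear $t_l\mapsto t_l+\lambda(t_i-\frac12)$.

In a chart, let $b(w_1,\dots,w_{k-1})$ be the value at the centre of the expression \eqref{partition} for $B_k(\jet\sigma,V)$, with each $\partial_a$ replaced by the derivative along $w_a\in\R^{k-1}$. This is multilinear in the $w_a$. The shear replaces $\partial_i$ by $\partial_i+\lambda\partial_l$. Hence the expression vanishes when $\partial_i$ is replaced by $\partial_l$, for every germ $\sigma$. Composing $\sigma$ with linear maps, we see that $b$ vanishes whenever $w_i=w_l$. So $B_k$ changes sign when the indices $i$ and $l$ are transposed. This transposition permutes the terms of \eqref{partition}, and it fixes those in which $i$ and $l$ share a block. Such terms must vanish. Thus $B_k$ is a tensor $B_k(x_1,\dots,x_k)$, antisymmetric in its first $k-1$ arguments. For $k=2$ this conclusion is trivially true.

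Now let $k\geq2$. For $\xi\in C_c^\infty((0,1)^k)$ and small $u$, the map $t_k\mapsto t_k+u\xi(t)$ is a triangular reparametrization. Lemma \ref{variation}(i) gives $E_AB_k(\jet\Sigma,\partial_k\Sigma)=0$ for all $\Sigma$. The integration by parts that defines $E_A$ shows that the terms of $E_AB_k(\,\cdot\,,v)$ which contain $y:=x_{\{k-1,k\}}$ are
\[
-B_k(x_1,\dots,x_{k-2},v,y)-B_k(x_1,\dots,x_{k-2},y,v).
\]
Their sum vanishes for $v=x_k$. Since $x_k$ and $y$ are independent coordinates, $B_k$ is antisymmetric in its last two arguments too.
\end{proof}

Next we show that one reparametrization does the work of all.

\begin{definition}\label{test}
A product reparametrization $\phi$ of $I^n$ is a \emph{product test map} if each $\phi_i-t_i$ is a non-zero element of $C_c^\infty((0,1))$. A triangular reparametrization $\phi$ of $I^n$ is a \emph{triangular test map} if each $\phi_i-t_i$ is a non-zero element of $C_c^\infty((0,1)^i)$.
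\end{definition}

Test maps exist arbitrarily close to the identity. The first $k$ components of a test map form a diffeomorphism of $I^k$, and of $\R^k$, which we also call $\phi$. We say that $F$ is \emph{$\phi$-invariant} if $F_k(\Sigma\circ\phi)=F_k(\Sigma)$ for all $k$ and $\Sigma$. In other words, reparametrizing an $n$-globe by $\phi$ changes neither its value nor the values of its iterated sources and targets.

\begin{proposition}\label{single}
Let $F$ be a $\phi$-invariant parametrized $n$-functor. If $\phi$ is a product test map, then $F$ is product invariant. If $\phi$ is a triangular test map, then $F$ is triangular invariant.
\end{proposition}

\begin{proof}
Fix $k$, and let $\mathcal{T}\subset C^\infty(I^k,\R^k)$ be the Fr\'echet space of triangular maps. For a globe $\Sigma$ with sitting instant $\epsilon$, let $\mathcal{U}\subset\mathcal{T}$ be the open set of those $\mu$ with $\mu_i<\epsilon$ on $\{t_i=0\}$ and $\mu_i>1-\epsilon$ on $\{t_i=1\}$, for all $i$. For $\mu\in\mathcal{U}$ the map $\Sigma\circ\mu$ is a globe, and Lemma \ref{calc}(b) applies to $\mu\mapsto F_k(\Sigma\circ\mu)$. If $\mu\in\mathcal{U}$ is the restriction of a triangular map of $\R^k$ with all $\partial_i\mu_i>0$, then the formula $\Sigma\circ\mu$ also gives the extension of this globe to $\R^k$. To see this at a point $t\notin I^k$, consider the first $i$ with $t_i\notin I$.

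\emph{Step 1: dyadic maps.} A \emph{dyadic map} is a map $\kappa(t)=(2^{-N_i}(m_i+t_i))_i$ with integers $N_i\geq0$ and $0\leq m_i<2^{N_i}$. The globes $\Sigma(\dots,2t_i,\dots)$ and $\Sigma(\dots,2t_i-1,\dots)$ are concatenations of $\Sigma$ with globes independent of $t_i,\dots,t_k$. By (F2) and (F3) they have the same value as $\Sigma$. By iteration, $F_k(\Sigma\circ\kappa^{-1})=F_k(\Sigma)$ for all dyadic $\kappa$.

\emph{Step 2: translations.} Fix $i$. The function $\partial_i\phi_i$ is continuous and not constant, so it is irrational at some interior point $x$ of $I^k$. Choose an integer $N_*\geq0$ such that $a_l:=2^{N_*}\partial_l\phi_l(x)>2$ for all $l$, and let $a$ be the diagonal matrix with entries $a_l$.

For $N\in\mathbb{N}$, let $\kappa_N$ be a dyadic map with exponents $N_l=(k+1-l)N$ such that $x\in\kappa_N(I^k)$. Let $\kappa'_N$ be one with exponents $N_l+N_*$ such that $\phi(\kappa_N(0))\in\kappa'_N(I^k)$. The triangular map $\mu_N:=(\kappa'_N)^{-1}\circ\phi\circ\kappa_N$ satisfies $\mu_N(0)\in I^k$ and
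\[
\partial_{l'}(\mu_N)_l=2^{N_*+N_l-N_{l'}}\,(\partial_{l'}\phi_l)\circ\kappa_N\qquad\text{for }l'\leq l.
\]
So a subsequence converges, with all derivatives and uniformly on compact sets, to a map $t\mapsto o+at$.

Let $v,w\in\Z^k$ be such that $b:=o+av-w$ lies in the box $\prod_l(1-a_l,0)$. For large $N$ the maps $\kappa_N(\cdot+v)$ and $\kappa'_N(\cdot+w)$ are dyadic, because $x$ and $\phi(x)$ are interior points. Using them in place of $\kappa_N$ and $\kappa_N'$ turns $\mu_N$ into $\tilde\mu_N:=\mu_N(\cdot+v)-w$. Along the subsequence these maps converge to $t\mapsto b+at$, which lies in $\mathcal{U}$. Step 1 and $\phi$-invariance give $F_k(\Sigma\circ\tilde\mu_N)=F_k(\Sigma)$ as soon as $\tilde\mu_N\in\mathcal{U}$. By continuity,
\begin{equation}\label{affine}
F_k(\Sigma(b+a\,\cdot))=F_k(\Sigma)\quad\text{for all }\Sigma.
\end{equation}
The sides of the box are longer than $1$, so we can fix suitable $b_l$ for $l\neq i$. Since $a_i$ is irrational, the possible values of $b_i$ are dense in $(1-a_i,0)$. By continuity, \eqref{affine} holds for all $b$ in an open segment parallel to the $i$-th unit vector $e_i$. Applying it to $\Sigma$ at $b+ue_i$, and to $\Sigma(\cdot+ue_i)$ at $b$, we find $F_k(\Sigma(\cdot+ue_i))=F_k(\Sigma)$ for small $u$.

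\emph{Step 3: vector fields.} We regard the elements of $\mathcal{T}$ as vector fields on $I^k$, and put
\[
\fl:=\{\xi\in\mathcal{T}\;:\;\partial_u|_0\,F_k(\Sigma\circ(\id+u\xi))=0\text{ for all }\Sigma\}.
\]
By Lemma \ref{calc}(b), this is an intersection of kernels of continuous linear maps. By Step 2 it contains all $\partial_i$.

It is also stable under pullback along $\nu$, where $\nu$ is $\phi$ or a dyadic map. Indeed, form the globes $\Sigma\circ(\id+u\,\nu^*\xi)$, extend them to $\R^k$, and compose with $\nu^{-1}$. This does not change their values under $F_k$. The resulting family has the same velocity at $u=0$ as $(\Sigma\circ\nu^{-1})\circ(\id+u\xi)$. On $\nu(I^k)$ this is the chain rule. At any other point, let $i$ be the first coordinate that lies outside the range of the box $\nu(I^k)$. Both velocities then involve only $\xi_1,\dots,\xi_{i-1}$, which depend only on $t_1,\dots,t_{i-1}$, and so they agree. Now Lemma \ref{calc}(a) shows that $\xi\in\fl$ implies $\nu^*\xi\in\fl$.

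\emph{Step 4: monomials.} We claim that if $q\,\partial_i\in\fl$ and $\partial^\alpha q\neq0$ for a multi-index $\alpha$, then $t^\alpha\partial_i\in\fl$. Choose an interior point $y$ with dyadic rational coordinates and $\partial^\alpha q(y)\neq0$. Let $\ell$ be a continuous linear functional that vanishes on $\fl$. The function
\[
\lambda\mapsto\ell\bigl(q(y_1+\lambda_1t_1,\dots,y_k+\lambda_kt_k)\,\partial_i\bigr)
\]
is smooth near $0\in\R^k$. By Step 3 it vanishes whenever all $\lambda_l$ are sufficiently high powers of $\frac12$. By Rolle's theorem, applied in each variable, all its derivatives vanish at $0$. The derivative of order $\alpha$ is $\partial^\alpha q(y)\,\ell(t^\alpha\partial_i)$. This proves the claim.

\emph{Step 5: conclusion.} Put $q_i:=1/\partial_i\phi_i-1$. Let $\phi$ be a product test map. Then $q_i\partial_i=\phi^*\partial_i-\partial_i\in\fl$. The function $q_i(t_i)$ is non-zero and compactly supported, so none of its derivatives is identically zero. Polynomials are dense in the smooth functions on a cube. By Step 4, $\fl$ therefore contains all fields $\xi(t_i)\partial_i$.

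Let $\phi$ be a triangular test map. We show by descending induction on $i$ that $\fl$ contains all fields $\xi(t_1,\dots,t_i)\partial_i$. The triangular field $\phi^*\partial_i-\partial_i\in\fl$ equals $q_i\partial_i$ plus components in the directions $l>i$. These lie in $\fl$ by induction, so $q_i\partial_i\in\fl$. Since $q_i$ is a non-zero element of $C_c^\infty((0,1)^i)$, Step 4 applies to every monomial in $t_1,\dots,t_i$. Hence $\fl=\mathcal{T}$.

Finally, let $\psi$ be a reparametrization of the same type as $\phi$. Then $\psi^u:=(1-u)\id+u\psi$ is one too, for $u\in I$, and $(\dd\psi^u)^{-1}\partial_u\psi^u\in\fl$. By Lemma \ref{calc}(a), $F_k(\Sigma\circ\psi^u)$ does not depend on $u$.
\end{proof}

\subsection{Main Theorem}\label{secmain}

\begin{theorem}\label{main}
Let $X$ be a smooth manifold and $\fG$ a Lie crossed complex of length $n\geq2$. Transport is a bijection from sector connections to product invariant parametrized $n$-functors. Moreover, let $F$ be any parametrized $n$-functor.
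\begin{enumerate}
\item[(A)] $F$ is product invariant if and only if it is invariant under one product test map.
\item[(B)] The following are equivalent:
\begin{enumerate}
\item[(i)] $F$ is invariant under one triangular test map;
\item[(ii)] $F$ is triangular invariant;
\item[(iii)] $F$ is the transport of a fake-flat connection;
\item[(iv)] $F$ is thin invariant.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{integrate}, the transport of a sector connection is a product invariant functor. By Proposition \ref{extract}, every such functor is the transport of a unique tuple, and this tuple satisfies $\delta_*B_2=R$. It satisfies all of \eqref{fake} by Proposition \ref{integrate}. This is the bijection.

Statement (A) and the implication (i)$\Rightarrow$(ii) are Proposition \ref{single}. A triangular invariant functor is product invariant, so (ii)$\Rightarrow$(iii) follows from the bijection and Proposition \ref{forms}. The implication (iii)$\Rightarrow$(iv) is contained in Proposition \ref{integrate}. We noted (iv)$\Rightarrow$(ii) in Section 1, and (ii)$\Rightarrow$(i) is trivial.
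\end{proof}

For $n=2$, the equivalence of (iii) and (iv) is the theorem of Schreiber and Waldorf on the level of objects. We have not used their theorem so far.

\section{Examples of Parametrized Functors}\label{secex}

We give three examples. The first shows the new functors of Theorem \ref{main}, and the other two show the limits of that theorem.

\subsection{Symmetric Tensors}

For $n=2$, a sector connection is a triple $(A,B,S)$ as in the Introduction. Let $F^{A,B}$ be the thin invariant transport of $(A,B)$. Since $\fz$ is central, the transport of the triple is
\begin{equation}\label{factor}
F_2(\Sigma)=F_2^{A,B}(\Sigma)\,W(\Sigma),\qquad W(\Sigma):=\exp\int_{I^2}\tau\cdot S(\partial_1\Sigma,\partial_2\Sigma).
\end{equation}
If $G=1$, $H_2=\R$ and $S$ is a metric, this is the action of a sigma model with $B$-field in light-cone coordinates. If on the other hand $\delta_*$ is injective, then $S=0$, and product invariance already implies thin invariance.

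The tensor $S$ is detected by bigons of rank one. For a curve $c$ in $X$ with $\dot c(0)=v$, and for $w\in C_c^\infty((0,1)^2)$, we have
\begin{equation}\label{small}
F_2(c\circ uw)=\exp\bigl(u^2q(w)S(v,v)+O(u^3)\bigr),\qquad q(w):=\int_{I^2}\partial_1w\,\partial_2w.
\end{equation}
It follows that a functor with $S\neq0$ has no symmetries beyond the product reparametrizations:

\begin{proposition}
Let $F$ be a product invariant parametrized 2-functor. Let $\psi$ be any diffeomorphism of $I^2$ which preserves each side and is not a product. If $F_2(\Sigma\circ\psi)=F_2(\Sigma)$ for all bigons with constant boundary, then $F$ is thin invariant.
\end{proposition}

\begin{proof}
Suppose that $S\neq0$. By \eqref{small}, $q(w\circ\psi)=q(w)$ for all $w$. Take $w=\chi(t)\cos(N\langle\xi,t\rangle)$ with $\xi\in\R^2\setminus0$, divide by $N^2$, and let $N\to\infty$. Since $\chi\in C_c^\infty((0,1)^2)$ is arbitrary, we obtain
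\[
\langle\xi,\partial_1\psi\rangle\langle\xi,\partial_2\psi\rangle=|\det\dd\psi|\,\xi_1\xi_2.
\]
So $\dd\psi$ is diagonal or antidiagonal at each point. It is diagonal at the corners, and hence everywhere by connectedness. Then $\psi$ is a product, a contradiction.
\end{proof}

\subsection{Functors without Infinitesimal Data}

\begin{proposition}\label{wild}
Let $\dim X\geq1$, let $H_n=\R$, and let all other $H_k$ be trivial. There is a parametrized $n$-functor that is not the transport of any sector connection.
\end{proposition}

\begin{proof}
Choose a Riemannian metric on $X$, and a smooth function $\chi:\R\to[0,\infty)$ that vanishes exactly on $(-\infty,1]$. With $z$ the centre of $I^n$, put
\[
F_n(\Sigma):=\sum_{\kappa\text{ dyadic}}\ \prod_{i=1}^n\chi\bigl(\|\partial_i(\Sigma\circ\kappa)(z)\|^2\bigr).
\]
A term vanishes unless $2^{N_i}<\max\|\partial_i\Sigma\|$ for all $i$. So the sum is locally finite along smooth families, and $F_n$ is smooth. For a concatenation $\Sigma'*_i\Sigma$, the terms with $N_i=0$ vanish because of the sitting instants. The others are precisely the terms of $F_n(\Sigma')$ and of $F_n(\Sigma)$. Thus we have a parametrized $n$-functor.

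It is positive on every globe whose partial derivatives at $z$ all have length greater than $1$. On the other hand, for every curve $c$ we have $F_n(c_{0,u})=0$ for small $u$. If $F$ were a transport, then $\theta_n$ would vanish, and so would $F_n$.
\end{proof}

\subsection{Volume}

Take $\fG$ as in Proposition \ref{wild}, and let $X$ be Riemannian with $\dim X\geq n$. The volume $\int_{I^n}\|\partial_1\Sigma\wedge\dots\wedge\partial_n\Sigma\|$ satisfies (F1)--(F3), is continuous in the $C^1$ topology, and is invariant under all diffeomorphisms of the cube. It is not thin invariant: a globe followed by its reverse in the last direction is thin homotopic to a globe independent of $t_n$, and can have positive volume. Hence Theorem \ref{main} fails if smoothness is replaced by continuity.

\section{Morphisms and Weak 2-Functors}\label{secweak}

In this section $n=2$ and $H:=H_2$.

\subsection{Transformations and Modifications}

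We use the axioms of \cite{SW}, and impose no invariance. Thus a \emph{smooth pseudonatural transformation} $F\to F'$ consists of smooth maps $g:X\to G$ and $\rho:P_1X\to H$ such that, for paths $\gamma$ and bigons $\Sigma$ from $x$ to $y$,
\begin{align}
F_1'(\gamma)\,g(x)&=\delta(\rho(\gamma))\,g(y)\,F_1(\gamma),\label{T0}\\
\rho(\gamma'*\gamma)&=(F'_1(\gamma')\cdot\rho(\gamma))\,\rho(\gamma'),\label{T1}\\
F_2'(\Sigma)\,\rho(\Sigma_0)&=\rho(\Sigma_1)\,(g(y)\cdot F_2(\Sigma)).\label{T2}
\end{align}
A \emph{smooth modification} $(g,\rho)\Rightarrow(g',\rho')$ is a smooth map $a:X\to H$ with $g'=\delta(a)g$ and $(F_1'(\gamma)\cdot a(x))\rho(\gamma)=\rho'(\gamma)a(y)$.

By \cite[Theorem 2.21]{SW}, the thin invariant functors, the transformations with thin invariant $\rho$, and the modifications form a 2-category which is isomorphic, via $F^{A,B}\mapsto(A,B)$, to the following 2-category $Z^2_X(\fG)$. Its objects are the fake-flat pairs $(A,B)$. Its 1-morphisms $(A,B)\to(A',B')$ are the pairs of a smooth map $g:X\to G$ and a form $\varphi\in\Omega^1(X,\fh_2)$ with
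\[
A'+\delta_*\varphi=\Ad_gA-\dd g\,g^{-1},\qquad B'+\dd_{A'}\varphi+[\varphi\wedge\varphi]=g\cdot B,
\]
where $[\varphi\wedge\varphi](v,w)=[\varphi(v),\varphi(w)]$. Its 2-morphisms are the smooth maps $a:X\to H$ with $g'=\delta(a)g$ and $\varphi'+(A'\cdot a)a^{-1}=\Ad_a\varphi-\dd a\,a^{-1}$.

\begin{theorem}\label{twocat}
The product invariant parametrized 2-functors, smooth pseudonatural transformations and smooth modifications form a 2-category isomorphic to the following one. The objects are the triples $(A,B,S)$. The 1-morphisms $(A,B,S)\to(A',B',S')$ are the 1-morphisms $(g,\varphi):(A,B)\to(A',B')$ of $Z^2_X(\fG)$ with $S'=g\cdot S$. The 2-morphisms and all compositions are those of $Z^2_X(\fG)$.
\end{theorem}

\begin{proof}
The objects correspond by Theorem \ref{main}. Let $(g,\rho)$ satisfy \eqref{T0} and \eqref{T1}. Then $\rho=1$ on constant paths. If \eqref{T2} holds, we apply it to the bigons in \eqref{small}, with $q(w)\neq0$, and find $S'=g\cdot S$.

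Suppose now that $S'=g\cdot S$. By \eqref{T0}, applied to the paths $\gamma_{t,1}$, the elements $\tau'_\gamma(t)g(\gamma(t))$ and $g(y)\tau_\gamma(t)$ act in the same way on $\fz$. Hence $W'(\Sigma)=g(y)\cdot W(\Sigma)$. These factors in \eqref{factor} are central. So \eqref{T2} holds for $F$ and $F'$ if and only if it holds for $F^{A,B}$ and $F^{A',B'}$.

The latter two functors are trivial on bigons of rank at most one. Therefore \eqref{T2} forces $\rho$ to be thin invariant. The definition of a modification does not involve $F_2$ or $F_2'$, and the claim follows from the quoted theorem.
\end{proof}

\subsection{Strictification}

\begin{definition}
A \emph{product invariant weak 2-functor} consists of smooth maps $F_1:P_1X\to G$ and $F_2:P_2X\to H$, and a smooth $H$-valued map $C$ on pairs of composable paths. They are invariant under product reparametrizations of each argument, $F_2$ satisfies (F1) and (F2), and
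\begin{align*}
F_1(\gamma'*\gamma)&=\delta(C(\gamma',\gamma))\,F_1(\gamma')F_1(\gamma),\tag{W1}\\
C(\gamma''*\gamma',\gamma)\,C(\gamma'',\gamma')&=C(\gamma'',\gamma'*\gamma)\,\bigl(F_1(\gamma'')\cdot C(\gamma',\gamma)\bigr),\tag{W2}\\
F_2(\Sigma'*_1\Sigma)\,C(\Sigma'_0,\Sigma_0)&=C(\Sigma'_1,\Sigma_1)\,F_2(\Sigma')\,\bigl(F_1(\Sigma'_0)\cdot F_2(\Sigma)\bigr).\tag{W3}
\end{align*}
\end{definition}

These are the usual axioms of a pseudofunctor with compositor $C$. Its unit constraint is determined by $C$, because all cells of $\mathcal{B}\fG$ are invertible. If $F_1$, $F_2$ and $C$ are thin invariant, we have a smooth weak 2-functor $\mathcal{P}_2(X)\to\mathcal{B}\fG$.

\begin{theorem}\label{weak}
For every product invariant weak 2-functor there is a smooth, reparametrization invariant map $\eta:P_1X\to H$ with
\begin{equation}\label{eta}
\eta(\gamma'*\gamma)=C(\gamma',\gamma)\,\bigl(F_1(\gamma')\cdot\eta(\gamma)\bigr)\,\eta(\gamma').
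\end{equation}
The maps $\tilde F_1(\gamma):=\delta(\eta(\gamma))^{-1}F_1(\gamma)$ and $\tilde F_2(\Sigma):=\eta(\Sigma_1)^{-1}F_2(\Sigma)\eta(\Sigma_0)$ form a product invariant parametrized 2-functor. Thus $(1,\eta)$ is an invertible smooth pseudonatural transformation from the transport of a triple $(A,B,S)$ to $F$.
\end{theorem}

\begin{proof}
Fix a smooth curve $\gamma:\R\to X$. For $a\leq b$ we take a copy of $H$, whose elements we say lie over $(a,b)$. For $h$ over $(a,b)$ and $h'$ over $(b,b')$, we define an element over $(a,b')$ by
\[
h'\diamond h:=C(\gamma_{b,b'},\gamma_{a,b})\,\bigl(F_1(\gamma_{b,b'})\cdot h\bigr)\,h'.
\]
Equation \eqref{cut} applies to $F_1$ and to each argument of $C$. With (W1), (W2) and the Peiffer identity, it shows that $\diamond$ is associative.

For a constant path $x$ put $e_x:=C(x,x)^{-1}$. By (W1) we have $F_1(x)=\delta(e_x)$. Hence $e=e_{\gamma(b)}$, placed over $(b,b)$, satisfies $e\diamond e=e$. The map $h\mapsto e\diamond h$ is then idempotent and bijective, so it is the identity.

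We now place $e$ over $(b,b+u)$ instead, and define a vector field on $H$ by
\[
\Xi_{a,b}(h):=\partial_u|_0\ C(\gamma_{b,b+u},\gamma_{a,b})\,\bigl(F_1(\gamma_{b,b+u})\cdot h\bigr)\,e.
\]
By the Peiffer identity, the expression being differentiated is $h_u(g_u\cdot h)$, where $h_u=C(\gamma_{b,b+u},\gamma_{a,b})e$ and $g_u=\delta(e)^{-1}F_1(\gamma_{b,b+u})$. Here $h_0=1$ and $g_0=1$. So $\Xi_{a,b}$ is a fundamental vector field of the action of $H\rtimes G$ on $H$, with a generator that depends smoothly on $a$, $b$ and $\gamma$. The initial value problem
\[
\partial_b\eta_\gamma(a,b)=\Xi_{a,b}(\eta_\gamma(a,b)),\qquad\eta_\gamma(a,a)=e_{\gamma(a)},
\]
therefore has a solution for all $b\geq a$, which depends smoothly on all data.

By associativity, the map $(b',h)\mapsto(b',h\diamond\eta_\gamma(a,b))$ carries the vector field $\partial_{b'}+\Xi_{b,b'}$ to $\partial_{b'}+\Xi_{a,b'}$. Uniqueness of solutions gives
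\begin{equation}\label{etamult}
\eta_\gamma(a,b')=\eta_\gamma(b,b')\diamond\eta_\gamma(a,b).
\end{equation}
Let $\psi$ be smooth and non-decreasing. By Lemma \ref{mono}, the maps $F_1$ and $C$ do not distinguish $(\gamma\circ\psi)_{a,b}$ from $\gamma_{\psi(a),\psi(b)}$. So the vector field of $\gamma\circ\psi$ is $\psi'(b)\,\Xi_{\psi(a),\psi(b)}$, and $\eta_{\gamma\circ\psi}(a,b)=\eta_\gamma(\psi(a),\psi(b))$.

For a path $\gamma$ we put $\eta(\gamma):=\eta_\gamma(0,1)$. This map is smooth and reparametrization invariant. Equation \eqref{etamult}, for the path $\gamma'*\gamma$ and $(a,b,b')=(0,\frac12,1)$, is \eqref{eta}.

Applying $\delta$ to \eqref{eta} and using (W1), we see that $\tilde F_1$ is multiplicative. Axioms (F1) and (F2) for $\tilde F_2$ are immediate. Finally, \eqref{eta}, (W3), (F1) and the Peiffer identity give
\[
\tilde F_2(\Sigma'*_1\Sigma)=\eta(\Sigma'_1)^{-1}F_2(\Sigma')\bigl(F_1(\Sigma'_0)\cdot\tilde F_2(\Sigma)\bigr)\eta(\Sigma'_0)=\tilde F_2(\Sigma')\bigl(\tilde F_1(\Sigma'_0)\cdot\tilde F_2(\Sigma)\bigr),
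\]
which is (F3). The definition of $\tilde F$ and \eqref{eta} are the axioms for a pseudonatural transformation $(1,\eta):\tilde F\to F$, and its inverse is $(1,\eta^{-1})$. By Theorem \ref{main}, $\tilde F$ is the transport of a triple.
\end{proof}

\begin{corollary}
The 2-category of smooth weak 2-functors $\mathcal{P}_2(X)\to\mathcal{B}\fG$, smooth pseudonatural transformations and smooth modifications is biequivalent to $Z^2_X(\fG)$.
\end{corollary}

\begin{proof}
The strict functors form a full sub-2-category, which is isomorphic to $Z^2_X(\fG)$. Let $F$ be a weak functor on $\mathcal{P}_2(X)$, and take $\eta$ and $\tilde F$ from Theorem \ref{weak}. Since $F$ is thin invariant and $\eta$ is reparametrization invariant, $\tilde F$ is triangular invariant. By Theorem \ref{main}(B) it is thin invariant. For a bigon $\Sigma$ of rank at most one we now have $F_2(\Sigma)=\tilde F_2(\Sigma)=1$, and so $\eta(\Sigma_0)=\eta(\Sigma_1)$. Thus $\eta$ is defined on thin homotopy classes, and $F$ is isomorphic to a strict functor on $\mathcal{P}_2(X)$.
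\end{proof}

In particular, the condition $\dd A+[A\wedge A]=\delta_*B$ cannot be avoided by passing to weak 2-functors.

\section*{Appendix: Proof of Lemma \ref{mono}}
\addcontentsline{toc}{section}{Appendix}

We may assume $a<b$. Given two non-decreasing paths, let $2\epsilon$ be a common sitting instant. Choose a path $\nu$ from $a$ to $b$ with $\nu'>0$ on $(\epsilon,1-\epsilon)$ and $\nu'=0$ elsewhere. It suffices to show that $\Phi(\mu)=\Phi(\nu)$, where $\mu$ is either of the two paths.

Let $\chi:\R\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $0$. For large $N$ put
\[
\chi_N(s):=\chi(N(s-\epsilon))+\chi(N(s-1+\epsilon)),\qquad w_N:=\chi_N+\tfrac1N(1-\chi_N).
\]
Define $\mu_N$ by $\mu_N(0)=a$ and $\mu_N'=w_N\nu'+c_N\mu'$, where the constant $c_N$ is fixed by $\mu_N(1)=b$. The function $\nu'$ vanishes to infinite order at $\epsilon$ and $1-\epsilon$, so $w_N\nu'\to0$ in $C^\infty(I)$. Hence $c_N\to1$ and $\mu_N\to\mu$. This convergence takes place in the closed affine subspace of functions equal to $a$ on $[0,\epsilon]$ and to $b$ on $[1-\epsilon,1]$.

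For large $N$ we have $\mu_N'>0$ on $(\epsilon,1-\epsilon)$, and $\mu_N=\nu$ near $[0,\epsilon]\cup[1-\epsilon,1]$. So the map $\nu^{-1}\circ\mu_N$ of $(\epsilon,1-\epsilon)$ extends by the identity to a diffeomorphism of $I$, and $\Phi(\mu_N)=\Phi(\nu)$. Lemma \ref{calc}(b) gives $\Phi(\mu)=\Phi(\nu)$. \qed

\section*{Table of Notations}
\addcontentsline{toc}{section}{Table of Notations}

\begin{tabular}{@{}ll@{}}
$P_kX$, $\Sigma_s$, $*_i$ & $k$-globes in $X$, slices, concatenation in the direction $t_i$\\
$c_{a,b}$ & the piece of a curve of globes between $a$ and $b$\\
$\fz$ & the kernel of $\delta_*:\fh_2\to\fg$\\
$R$, $\tau$ & the curvature of $A$, and its parallel transport to the end point\\
$\jet\Sigma$, $M_i^\lambda$ & the lift of $\Sigma$ to $T^kX$, and the scalar multiplications of $T^kX$\\
$L^\flat$, $E_AL$ & the reduction and the Euler--Lagrange form of a sector form\\
$Q^r_m$, $\hat Q^r_m$ & $m$-globes in $T^rX$ with boundary conditions (Section \ref{secextract})
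\end{tabular}

\end{document}
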